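\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\SHk}{\mathcal{S}^{\mathrm{Hk}}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\TT}{\widetilde{\mathbf{T}}}
\newcommand{\co}{\colon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
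\numberwithin{equation}{subsection}

\title{A short proof of derived local-global compatibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feng proved that the co-action of the spectral Hecke algebra on the derived Galois deformation ring is dual to the action of the derived Hecke algebra, at Taylor--Wiles primes that are $p$-adically close enough to $1$. We give a short proof, based on the observation that the co-action is a ring homomorphism out of an exterior algebra. A separate short argument removes the restriction on the prime.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Under favorable hypotheses, a tempered Hecke eigensystem in the cohomology of an arithmetic group gives rise to two exterior algebras. One is Venkatesh's global derived Hecke algebra $\TT_\fm=\wedge^*\sV$ \cite{V}. The other is the homotopy ring $\pi_*\cR_S=\wedge^*\sV^*$ of the derived deformation ring of Galatius--Venkatesh \cite{GV}. Here $\sV^*$ is a dual Selmer group. (See \cite{FH} for a survey.)

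At a Taylor--Wiles prime $q$, and with coefficients in a finite ring $\Lambda$ in which $q=1$, the first algebra is a module over a local derived Hecke algebra $\cH_q$. Feng \cite{F} made the second a comodule over his \emph{spectral Hecke algebra}. His main theorem says that these two structures are dual, provided that $q-1$ is divisible by a large power of $p$. The aim of this paper is to prove that theorem simply.

\subsection{The idea of the proof}
Apart from their degree $0$ parts, both local algebras are the group cohomology $H^*(\Delta;\Lambda)$, where $\Delta$ is the $p$-part of a maximal torus over $\F_q$. On homotopy groups, the co-action is a map
\[
\mu\co \wedge^*\sV_\Lambda^*\longrightarrow H_*(\Delta;\Lambda)\otimes\wedge^*\sV_\Lambda^* .
\]
The point is that $\mu$ is a \emph{ring} homomorphism. It is therefore determined by its effect in degree $1$, where it has no choice but to be of the form $x\mapsto e(x)\otimes1+1\otimes x$. This computes the dual action in all degrees at once: it is multiplication through an algebra homomorphism $H^*(\Delta;\Lambda)\to\wedge^*\sV_\Lambda$.

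So we have two algebra homomorphisms to compare, and $H^*(\Delta;\Lambda)$ is generated by $H^1$ and by integral classes of degree $2$. Both homomorphisms kill the integral classes, because those are torsion. On $H^1$, both are given by the local Tate pairing at $q$.

\subsection{What is proved here?}

\subsubsection{Summary of results}
Theorem \ref{thm: main} is \cite[Theorem 6.3]{F}, with the same hypotheses. Its proof consists of the three lemmas of \S\ref{sec: main}. We take definitions from \cite{F}, but no results. From \cite{V} and \cite{GV} we take the constructions and isomorphisms that are needed to state the theorem; none of them involves the co-action.

Theorem \ref{thm: all q} extends the result to every Taylor--Wiles prime with $q=1$ in $\Lambda$, as was expected in \cite{F}. It is not used in the proof of Theorem \ref{thm: main}.

\subsubsection{Earlier work}
The only previous proof that we know is Feng's. It reduces to the action of classes of degrees $1$ and $2$ on a cyclic vector, and transfers each case to Andr\'e--Quillen cohomology. This calls for the tangent complex of the spectral Hecke algebra, its structure as a free simplicial algebra, a comparison of two descriptions of its $\pi_1$, and the vanishing of a global $H^3_f$. All of these steps disappear here, as do the Iwahori Hecke algebra and the Bockstein calculation on the automorphic side.

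We do keep two ideas. That torsion-freeness should dispose of the automorphic operators of degree $2$ is Feng's idea \cite[\S6.5]{F}. The interpretation of the local pairing as a Mayer--Vietoris boundary comes from the proof of \cite[Lemma 15.3]{GV}, and is also used in \cite{F}. In addition, Lemma \ref{lem: relation}, which serves only for Theorem \ref{thm: all q}, is modeled on an implication that Harris--Venkatesh sketch for weight one forms modulo $p$ and a single auxiliary prime \cite[\S4]{HV}.

\subsection{Guide to the paper}
In \S\ref{sec: spectral} and \S\ref{sec: hecke} we set up the two sides and state what is quoted. The theorem is formulated and proved in \S\ref{sec: main}. The extension to all Taylor--Wiles primes is in \S\ref{sec: all q}.

\section{The spectral Hecke algebra and its co-action}\label{sec: spectral}

\subsection{Some notation}
Let $G$ be a split, semisimple, simply connected group over $\Q$, with split maximal torus $T$, Weyl group $W$, and dual groups $\widehat T\subset\widehat G$. Let $Y=Y(K)$ be a locally symmetric space for $G$. Let $p>\#W$, and let $\cO$ be a finite unramified extension of $\Z_p$, with residue field $k$. Fix a tempered $\cO$-valued Hecke eigensystem in the cohomology of $Y$, with maximal ideal $\fm$.

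Our standing hypotheses are those of \cite[\S\S6.1--6.2]{F}, which come from \cite[Conjecture 6.1, \S10, \S13]{GV}.
\begin{itemize}
\item The cohomology $H^*(Y;\cO)$ is torsion-free. Its localization at $\fm$ lives in degrees $[j_0,j_0+\delta]$ and has rank one in degree $j_0$. The Hecke algebra completed at $\fm$ is $\cO$.
\item The expected Galois representations exist and satisfy local-global compatibility. In particular we have $\rho\co\Gal(\overline\Q/\Q)\to\widehat G(\cO)$, unramified outside a finite set $S$ containing $p$ and the level.
\item The reduction $\overline\rho$ is odd, has big image, is Fontaine--Laffaille at $p$, and has trivial deformation theory at the other primes of $S$.
\end{itemize}

Fix $\Lambda=\cO/p^m$. A subscript $\Lambda$ denotes base change, derived in the case of simplicial rings, and $M^*$ is the linear dual of a free module $M$. The Selmer group
\[
\sV^*=H^1_f(\Z[1/S];\Ad^*\rho(1))
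\]
is free of rank $\delta$ \cite[Lemma 8.8]{V}; we call its dual $\sV$. Let $\nabla\co\wedge^*\sV^*\to\wedge^*\sV^*\otimes\wedge^*\sV^*$ be the homomorphism of graded rings with $\nabla(x)=x\otimes1+1\otimes x$ for $x\in \sV^*$. As usual, $\wedge^*\sV$ is identified with $(\wedge^*\sV^*)^*$ so that the wedge product is the transpose of $\nabla$.

\subsection{Taylor--Wiles primes}
A \emph{Taylor--Wiles prime of level $n$} is a prime $q\notin S$ with $q\equiv1 \pmod{p^n}$, together with a strongly regular element $\Frob_q^{\widehat T}\in\widehat T(k)$ conjugate to $\overline\rho(\Frob_q)$. From now on, $q$ is such a prime of level at least $m$.

Let $\Delta=\Delta_q$ be the $p$-part of $T(\F_q)$, called $T_q$ in \cite{F}. It is a product of cyclic groups of order divisible by $p^m$. By periodicity for cyclic groups and the K\"unneth formula, $H_*(\Delta;\Lambda)$ is free over $\Lambda$ with dual $H^*(\Delta;\Lambda)$, and
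\begin{equation}\label{eq: generators}
\text{the $\Lambda$-algebra $H^*(\Delta;\Lambda)$ is generated by $H^1(\Delta;\Lambda)$ and $I$,}
\end{equation}
where $I$ is the image of $H^2(\Delta;\cO)\to H^2(\Delta;\Lambda)$.

By strong regularity we may conjugate $\rho(\Frob_q)$ to a lift of $\Frob_q^{\widehat T}$ in $\widehat T(\cO)$. View a class $\alpha\in H^1(\Delta;\Lambda)=\Hom(\F_q^\times,\Lie\widehat T\otimes\Lambda)$ as a tame homomorphism on $\Q_q^\times$ that kills $q$. Class field theory turns it into a class $\widetilde\alpha\in H^1(\Q_q;\Ad\rho_\Lambda)$. Following \cite[\S8]{V}, define
\begin{equation}\label{eq: f}
f_q\co H^1(\Delta;\Lambda)\to\sV_\Lambda,\qquad f_q(\alpha)(x)=\inv_q(\widetilde\alpha\smile x)\quad(x\in\sV^*).
\end{equation}

\subsection{Derived deformation rings}
Let $\cR_S$ be the derived crystalline deformation ring of $\overline\rho$, and let $\cR_{Sq}$ be the version that allows ramification at $q$. As in \cite{GV} and \cite{F}, deformation rings are pro-objects and their tensor products are completed; we leave this out of the notation. We quote the following.

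\begin{enumerate}
\item[(G1)] \cite[\S8]{GV} Let $U$ be the completion of $\cO[X_*(T)]$ at $\Frob_q^{\widehat T}$. The unramified and the full framed $\widehat T$-valued deformation rings at $q$ are homotopy discrete. Class field theory, with the uniformizer $q$, identifies them with $U$ and $U[\Delta]$. The map $U[\Delta]\to U$ is the augmentation, and
\[
\cR_S\simeq U\otimes^{\mathrm L}_{U[\Delta]}\cR_{Sq}.
\]
\item[(G2)] \cite[Lemma 15.1 and its proof]{GV} The tangent complexes at $\rho_\Lambda$ of the deformation functors are the Galois cochain complexes of $\Ad\rho_\Lambda$, shifted by one, compatibly with restriction. In particular, a lift $u\co\cR_S\to\Lambda\oplus\Lambda[1]$ of $\rho_\Lambda$ has a class $[u]\in H^2_f(\Z[1/S];\Ad\rho_\Lambda)$.
\item[(G3)] \cite[\S15]{GV} There is an isomorphism of graded $\cO$-algebras $\pi_*\cR_S\cong\wedge^*\sV^*$. In degree $1$ it is defined by the rule that each lift $u$ induces on $\pi_1\cR_S=\sV^*$ the Poitou--Tate pairing $x\mapsto\langle[u],x\rangle$.
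\end{enumerate}
We also write $\rho$ for the map $\cR_S\to\pi_0\cR_S=\cO$ and for its restriction to $\cR_{Sq}$. We write $\chi\co U\to\cO$ for its restriction to $U$.

\subsection{An explicit model}\label{ssec: model}
For an abelian group $A$, let $EA$ be the contractible simplicial abelian group with $n$-simplices $A^{n+1}$. It contains $A$ diagonally, and $BA=EA/A$. The group ring $P=U[E\Delta]$ is levelwise free over $U[\Delta]$, and $P\to U$ is a weak equivalence. Represent $\cR_{Sq}$ by a cofibrant $U[\Delta]$-algebra. With tensor products over $U[\Delta]$, the spectral Hecke algebra and the global ring are then
\[
\SHk=P\otimes P,\qquad \cR_S=P\otimes\cR_{Sq}.
\]
Feng's coproduct and co-action \cite[\S4.4]{F} are the ring homomorphisms
\begin{align*}
\SHk&\to\SHk\otimes_P\SHk=P\otimes P\otimes P,& b\otimes b'&\mapsto b\otimes1\otimes b',\\
\mu\co\cR_S&\to\SHk\otimes_P\cR_S=P\otimes P\otimes\cR_{Sq},& b\otimes a&\mapsto b\otimes1\otimes a.
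\end{align*}
They are visibly co-associative.

We have $\SHk=U[Z]$, where $Z$ is the quotient of $E\Delta\times E\Delta$ by the antidiagonal $\Delta$. Both projections $\mathrm{pr}_1,\mathrm{pr}_2\co Z\to B\Delta$ are weak equivalences, and we use the first to write
\[
\pi_*\SHk_\Lambda=U_\Lambda\otimes_\Lambda H_*(\Delta;\Lambda).
\]
This is free over $U_\Lambda$, so the K\"unneth formula applies to $\SHk_\Lambda\otimes_{P_\Lambda}-$. Collapsing the middle factor of $P\otimes P\otimes P$ is the equivalence $\mathrm{pr}_1\otimes\mathrm{pr}_2$, and it turns the coproduct into the map induced by $(\mathrm{pr}_1,\mathrm{pr}_2)\co Z\to B\Delta\times B\Delta$. On homotopy groups, the coproduct is therefore induced by the diagonal of $Z$. So the $U_\Lambda$-linear dual algebra is
\begin{equation}\label{eq: spectral local}
(\pi_*\SHk_\Lambda)^\vee=U_\Lambda\otimes_\Lambda H^*(\Delta;\Lambda),
\end{equation}
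with the cup product. Likewise $\mu$ induces a homomorphism of graded rings
\begin{equation}\label{eq: mu}
\mu\co\wedge^*\sV^*_\Lambda\to H_*(\Delta;\Lambda)\otimes_\Lambda\wedge^*\sV^*_\Lambda .
\end{equation}
The \emph{spectral action} of \eqref{eq: spectral local} on $(\pi_*\cR_{S,\Lambda})^*=\wedge^*\sV_\Lambda$ is the transpose of the co-action. That is, $U$ acts through $\chi$, and $h\in H^*(\Delta;\Lambda)$ acts by $h\cdot w=(h\otimes w)\circ\mu$.

\section{The derived Hecke algebra}\label{sec: hecke}

This section recalls results of \cite{V}. Like \cite{F}, we state them with $\cO$ in place of $\Z_p$.

\subsection{The local algebra}
For dominant $\lambda\in X_*(T)$ put $K_\lambda=G(\Z_q)\cap\lambda(q)G(\Z_q)\lambda(q)^{-1}$. An element of the derived Hecke algebra at $q$ is a finitely supported family $t=(t_\lambda)$, with $t_\lambda\in H^*(K_\lambda;\Lambda)$. It acts on $H^*(Y;\Lambda)$ by
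\begin{equation}\label{eq: push pull}
y\mapsto\sum_\lambda(\pi'_\lambda)_*(t_\lambda\smile\pi_\lambda^*y).
\end{equation}
Here $\pi_\lambda,\pi'_\lambda$ are the two maps to $Y$ from the Hecke correspondence of level $K_\lambda$, and $t_\lambda$ is pulled back to that correspondence by means of its congruence covers \cite[\S2]{V}.

The derived Satake isomorphism \cite[Theorem 3.3]{V} identifies this algebra with
\[
(\Lambda[X_*(T)]\otimes H^*(\Delta;\Lambda))^W,
\]
in such a way that the coefficient of a dominant $\lambda$ is the restriction of $t_\lambda$ to the Teichm\"uller lift $\Delta\subset T(\Z_q)$. By strong regularity, completion at $\fm$ turns $\Lambda[X_*(T)]$ into a product of copies of $U_\Lambda$, permuted simply transitively by $W$. It therefore turns $(\Lambda[X_*(T)]\otimes M)^W$ into $U_\Lambda\otimes M$, for any finite $\Lambda[W]$-module $M$. In particular the completed algebra is
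\begin{equation}\label{eq: hecke local}
\cH_q=U_\Lambda\otimes_\Lambda H^*(\Delta;\Lambda).
\end{equation}
It acts on $H^*(Y;\Lambda)_\fm$. The subring $U_\Lambda$ acts through $\chi$, by classical local-global compatibility. The action of the second factor is an algebra homomorphism
\[
\iota_q\co H^*(\Delta;\Lambda)\to\End(H^*(Y;\Lambda)_\fm).
\]

\subsection{The global algebra}
By \cite[Theorems 7.6 and 8.5, Proposition 8.6]{V}, there is an isomorphism $\TT_\fm\cong\wedge^*\sV$, and $H^*(Y;\cO)_\fm$ is freely generated over this algebra in degree $j_0$. Thus $\wedge^*\sV_\Lambda$ is a subalgebra of $\End(H^*(Y;\Lambda)_\fm)$. The isomorphism is characterized by the following property, Venkatesh's reciprocity law: for each $m$ there is an integer $a(m)\ge m$ such that
\begin{equation}\label{eq: reciprocity}
\iota_q(\alpha)=f_q(\alpha)\quad\text{for all }\alpha\in H^1(\Delta_q;\Lambda)
\end{equation}
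whenever $q$ has level $a(m)$.

\section{Derived local-global compatibility}\label{sec: main}

\subsection{Formulation}
The descriptions \eqref{eq: spectral local} and \eqref{eq: hecke local} identify the two local algebras, and the two global objects have both been identified with $\wedge^*\sV_\Lambda$:
\begin{equation}\label{eq: identifications}
(\pi_*\SHk_\Lambda)^\vee\cong\cH_q,\qquad(\pi_*\cR_{S,\Lambda})^*\cong\TT_\fm\otimes\Lambda .
\end{equation}

\begin{thm}[Feng]\label{thm: main}
Let $q$ be a Taylor--Wiles prime of level $a(m)$. Then $\cH_q$ acts on $H^*(Y;\Lambda)_\fm$ through a homomorphism $\cH_q\to\TT_\fm\otimes\Lambda$. Under \eqref{eq: identifications}, the resulting action of $\cH_q$ on $\TT_\fm\otimes\Lambda$ is the spectral action of $(\pi_*\SHk_\Lambda)^\vee$ on $(\pi_*\cR_{S,\Lambda})^*$.
\end{thm}

\begin{remark}
The pairing in (G3) depends on conventions through one overall sign, which is left implicit in \cite{F}. We take the sign for which \eqref{eq: boundary} below holds as written. With the other sign, the second isomorphism in \eqref{eq: identifications} must be multiplied by $(-1)^i$ in degree $i$.
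\end{remark}

\subsection{The Galois side}
Everything is governed by the ring homomorphism
\[
e=1\otimes\rho\co\ \cR_S=P\otimes_{U[\Delta]}\cR_{Sq}\longrightarrow P\otimes_{U[\Delta]}\cO=\cO[B\Delta].
\]
It induces a ring homomorphism $e\co\wedge^*\sV^*_\Lambda\to H_*(\Delta;\Lambda)$, with transpose $e^*\co H^*(\Delta;\Lambda)\to\wedge^*\sV_\Lambda$.

\begin{lemma}\label{lem: formula}
The spectral action is given by $h\cdot w=e^*(h)\wedge w$. The map $e^*$ is an algebra homomorphism, and it kills $I$.
\end{lemma}

\begin{proof}
Let $x\in\sV^*_\Lambda$. For reasons of degree, $\mu(x)=x'\otimes1+1\otimes x''$ in \eqref{eq: mu}. Composing $\mu$ with the multiplication of the first two factors of $P\otimes P\otimes\cR_{Sq}$ gives the identity, so $x''=x$. Composing it with $\rho$ on the last two factors gives $e$, so $x'=e(x)$. The ring homomorphisms $\mu$ and $(e\otimes1)\circ\nabla$ thus agree on generators, and hence
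\[
\mu=(e\otimes1)\circ\nabla .
\]
Transposing gives the formula for the action. It follows that
\[
e^*(hh')=h\cdot(h'\cdot1)=e^*(h)\wedge e^*(h').
\]
Finally, $e$ is defined over $\cO$, so $e(\wedge^2\sV_\Lambda^*)$ lies in the image of $H_2(\Delta;\cO)$. The $\cO$-valued pairing of this torsion group with $H^2(\Delta;\cO)$ is zero. Hence $e^*(I)=0$.
\end{proof}

\begin{lemma}\label{lem: degree one}
On $H^1(\Delta;\Lambda)$ we have $e^*=f_q$.
\end{lemma}

\begin{proof}
Let $\alpha\co\Delta\to\Lambda$ be a homomorphism. It induces $E\Delta\to E\Lambda$ and $B\Delta\to B\Lambda=\Lambda[1]$. With $\epsilon^2=0$, the formula $[g]\mapsto1+\epsilon\alpha(g)$ defines a ring homomorphism $\cO[B\Delta]\to\Lambda\oplus\epsilon B\Lambda$. It sends the $1$-cycle $[g]-[1]$ to $\epsilon\alpha(g)$, so it induces $\alpha$ on $\pi_1$. Let $u$ be its composite with $e$. By (G3),
\[
e^*(\alpha)(x)=\langle[u],x\rangle\qquad(x\in\sV^*).
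\]

To find $[u]$, extend $u$ to a strictly commuting map of squares
\[
\begin{tikzcd}
{U[\Delta]}\ar[r]\ar[d]&{U[E\Delta]}\ar[d]\\
\cR_{Sq}\ar[r]&\cR_S
\end{tikzcd}
\qquad\longrightarrow\qquad
\begin{tikzcd}
\Lambda\oplus\epsilon\Lambda\ar[r]\ar[d]&\Lambda\oplus\epsilon E\Lambda\ar[d]\\
\Lambda\ar[r]&\Lambda\oplus\epsilon B\Lambda
\end{tikzcd}
\]
using $\rho_\Lambda$ on $\cR_{Sq}$ and $s[g]\mapsto\chi(s)(1+\epsilon\alpha(g))$ on the top row. The left square is the homotopy pushout of (G1). The right square is the homotopy pullback that exhibits $\Lambda\oplus\epsilon\Lambda$ as the loop space of $\Lambda\oplus\Lambda[1]$, since $E\Lambda$ is contractible. So $u$ is obtained by gluing the trivial lifts on $\cR_{Sq}$ and on $U[E\Delta]$ along the loop $U[\Delta]\to\Lambda\oplus\epsilon\Lambda$. This loop is the first-order deformation with class $\widetilde\alpha$. Such gluing is the definition of the Mayer--Vietoris boundary, so (G2) gives $[u]=\partial\widetilde\alpha$, where
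\[
\partial\co H^1(\Q_q;\Ad\rho_\Lambda)\to H^2_f(\Z[1/S];\Ad\rho_\Lambda)
\]
is the boundary map for $\Z[1/Sq]$ and $\Z_q$, glued along $\Q_q$.

The Poitou--Tate pairing is the cup product followed by the trace on $H^3_c(\Z[1/S];\Lambda(1))$, and that trace is normalized by $\tr\circ\,\partial=\inv_q$ (see \cite[II, \S\S2--3]{Mi} and \cite[Appendix B]{GV}). Since $\partial$ commutes with cup product by the global class $x$,
\begin{equation}\label{eq: boundary}
\langle\partial\widetilde\alpha,x\rangle=\tr\partial(\widetilde\alpha\smile x)=\inv_q(\widetilde\alpha\smile x).
\end{equation}
By \eqref{eq: f}, this is $f_q(\alpha)(x)$.
\end{proof}

\subsection{The automorphic side}
Here only the integral classes need attention.

\begin{lemma}\label{lem: integral}
The homomorphism $\iota_q$ kills $I$.
\end{lemma}

\begin{proof}
The module $U_\Lambda\otimes I$ is the completion of $(\Lambda[X_*(T)]\otimes I)^W$. So it is enough to show that $t=(t_\lambda)$ acts by zero when every $t_\lambda$ has degree $2$ and $t_\lambda|_\Delta\in I$.

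If $G$ has $d$ positive roots, then
\[
[G(\F_q):T(\F_q)]=q^d\sum_{w\in W}q^{\ell(w)}\equiv\#W\not\equiv0\pmod p.
\]
Hence $\Delta$ is a Sylow $p$-subgroup of $G(\Z_q)$ and of $K_\lambda$, and $H^3(K_\lambda;\cO)\to H^3(\Delta;\cO)$ is injective. The obstruction to lifting $t_\lambda$ to $H^2(K_\lambda;\cO)$ vanishes on $\Delta$, so it vanishes. The lifts are torsion, because $H^2(K_\lambda;\cO)$ embeds in $H^2(\Delta;\cO)$. Inserting them in \eqref{eq: push pull} gives a torsion endomorphism of the torsion-free module $H^*(Y;\cO)$, which must be zero. Its reduction is the action of $t$ on $H^*(Y;\Lambda)=H^*(Y;\cO)\otimes\Lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}
The algebra homomorphisms $\iota_q$ and $e^*$ agree on $H^1(\Delta;\Lambda)$, by \eqref{eq: reciprocity} and Lemma \ref{lem: degree one}. They agree on $I$, by Lemmas \ref{lem: formula} and \ref{lem: integral}. By \eqref{eq: generators}, they are equal. So $s\otimes h\in\cH_q$ acts on cohomology as the element $\chi(s)e^*(h)$ of $\TT_\fm\otimes\Lambda$. By Lemma \ref{lem: formula}, multiplication by this element is the spectral action of $s\otimes h$. \qed

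\section{Extension to all Taylor--Wiles primes}\label{sec: all q}

The three lemmas above hold for every $q$ of level $m$. The larger level $a(m)$ entered only through \eqref{eq: reciprocity}, and we now show that it is not needed there either.

\subsection{Adding level}
For a finite set $Q$ of Taylor--Wiles primes of level $m$, put $\Delta_Q=\prod_{q\in Q}\Delta_q$. Let $Y_1(Q)\to Y_0(Q)$ be the usual $\Delta_Q$-cover of the space with Iwahori level at $Q$. A subscript $\fn$ denotes localization at $\fm$ and at the $U_q$-eigenvalues given by $\Frob_q^{\widehat T}$, for $q\in Q$. Let $\mathrm R_{SQ}$ be the classical crystalline deformation ring allowing ramification at $Q$. Inertia at $Q$ makes it an $\cO[\Delta_Q]$-algebra, whose quotient by the augmentation ideal is $\pi_0\cR_S=\cO$. We use three ingredients of the Taylor--Wiles setup of \cite{V} and \cite{GV}.
\begin{enumerate}
\item[(T1)] There is an isomorphism $H^*(Y;\Lambda)_\fm\cong H^*(Y_0(Q);\Lambda)_\fn$ under which $\iota_q(\alpha)$ is cup product with $\alpha$, for all $q\in Q$ and $\alpha\in H^1(\Delta_q;\Lambda)$ \cite[\S6, \S8.16]{V}.
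\item[(T2)] For every $n\ge m$, the images of the maps $f_q$ with $q$ of level $n$ span $\sV_\Lambda$. This is the existence of Taylor--Wiles sets that kill the dual Selmer group \cite[\S6.7]{GV}, \cite[\S8]{V}.
\item[(T3)] The action of $\cO[\Delta_Q]$ on $H^*(Y_1(Q);\Lambda)_\fn$ by deck transformations factors through $\mathrm R_{SQ}$. This is the hypothesis of local-global compatibility at Taylor--Wiles level \cite[\S6]{V}, \cite[\S13]{GV}, which we assume for all $Q$.
\end{enumerate}
Let $y_0$ be a generator of $H^{j_0}(Y;\Lambda)_\fm\cong\Lambda$.

\begin{lemma}\label{lem: relation}
Let $\alpha=(\alpha_q)\in H^1(\Delta_Q;\Lambda)$. If $\sum_q\iota_q(\alpha_q)y_0=0$, then $\sum_qf_q(\alpha_q)=0$.
\end{lemma}

\begin{proof}
Consider the Hochschild--Serre spectral sequence of $Y_1(Q)\to Y_0(Q)$, localized at $\fn$. A $p$-group acting on a non-zero finite $\Lambda$-module has non-zero invariants, so (T1) shows that $H^*(Y_1(Q);\Lambda)_\fn$ vanishes below degree $j_0$. Let $N$ be its part of degree $j_0$. Then $N^{\Delta_Q}=\Lambda y_0$, and $H^1(\Delta_Q;N)$ injects into $H^{j_0+1}(Y_0(Q);\Lambda)_\fn$. The cocycle $g\mapsto\alpha(g)y_0$ maps to $\pm\alpha\smile y_0$, which is zero by hypothesis. So there is a $y_1\in N$ with
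\[
gy_1=y_1+\alpha(g)y_0\qquad(g\in\Delta_Q).
\]

Define $\psi\co\cO[\Delta_Q]\to\Lambda\oplus\epsilon\Lambda$ by $[g]\mapsto1+\epsilon\alpha(g)$. If $\psi(r)=r_0+\epsilon r_1$, then $ry_0=r_0y_0$ and $ry_1=r_0y_1+r_1y_0$. Therefore $\psi$ kills the annihilator of $N$. The map $\cO[\Delta_Q]\to\mathrm R_{SQ}$ is surjective by Nakayama's lemma, and its kernel annihilates $N$ by (T3). So $\psi$ factors through $\mathrm R_{SQ}$.

We obtain a first-order deformation of $\rho_\Lambda$. Its class $z\in H^1_f(\Z[1/SQ];\Ad\rho_\Lambda)$ agrees with $\widetilde\alpha_q$ at each $q\in Q$, up to an unramified class. For $x\in\sV^*$, global reciprocity gives $\sum_v\inv_v(z\smile x)=0$. At places outside $Q$, the classes $z$ and $x$ satisfy orthogonal local conditions. At $q\in Q$ the class $x$ is unramified, so the term is $f_q(\alpha_q)(x)$.
\end{proof}

\subsection{The reciprocity law at level $m$}

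\begin{thm}\label{thm: all q}
Under the standing hypotheses, including \textup{(T3)}, the identity \eqref{eq: reciprocity} and the conclusion of Theorem \ref{thm: main} hold for every Taylor--Wiles prime $q\equiv1\pmod{p^m}$.
\end{thm}

\begin{proof}
By (T2), choose a finite set $Q'$ of primes $\ell\ne q$ of level $a(m)$ such that the images of the $f_\ell$ span $\sV_\Lambda$. Put $Q=Q'\cup\{q\}$, and let $\alpha\in H^1(\Delta_q;\Lambda)$. Since $y_0$ generates the cohomology over $\wedge^*\sV_\Lambda$, we have $\iota_q(\alpha)y_0=vy_0$ for some $v\in\sV_\Lambda$. Write
\[
v=\sum_{\ell\in Q'}f_\ell(\alpha_\ell)=\sum_{\ell\in Q'}\iota_\ell(\alpha_\ell).
\]
Lemma \ref{lem: relation}, applied to $(\alpha,(-\alpha_\ell)_\ell)$, gives $v=f_q(\alpha)$. So $\iota_q(\alpha)-f_q(\alpha)$ kills $y_0$.

By (T1), the operator $\iota_q(\alpha)$ and all elements of $\sV_\Lambda$ are cup products with classes of degree $1$ on $Y_0(Q)$. Hence $\iota_q(\alpha)-f_q(\alpha)$ anticommutes with $\sV_\Lambda$. As it kills the generator $y_0$, it is zero. This proves \eqref{eq: reciprocity} for $q$, and the proof of Theorem \ref{thm: main} now applies without change.
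\end{proof}

\begin{thebibliography}{GV}

\bibitem[F]{F} T. Feng, \emph{The spectral Hecke algebra}, arXiv:1912.04413.

\bibitem[FH]{FH} T. Feng and M. Harris, \emph{Derived structures in the Langlands correspondence}, survey, \url{https://math.berkeley.edu/~fengt/Feng-Harris.pdf}.

\bibitem[GV]{GV} S. Galatius and A. Venkatesh, \emph{Derived Galois deformation rings}, Adv. Math. \textbf{327} (2018), 470--623.

\bibitem[HV]{HV} M. Harris and A. Venkatesh, \emph{Derived Hecke algebra for weight one forms}, Exp. Math. \textbf{28} (2019), no.~3, 342--361.

\bibitem[Mi]{Mi} J. S. Milne, \emph{Arithmetic duality theorems}, second ed., BookSurge, 2006.

\bibitem[V]{V} A. Venkatesh, \emph{Derived Hecke algebra and cohomology of arithmetic groups}, Forum Math. Pi \textbf{7} (2019), e7.

\end{thebibliography}

\end{document}
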